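\documentclass{amsart}
\usepackage{amssymb,amsthm}

\def\cA{\mathcal A}
\def\cI{\mathcal I}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}
\newtheorem*{thmprime}{Theorem 1$'$}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\title{A short proof that conformal nets are factorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Henriques' theorem that a conformal net of finite index is a
co-sheaf of von Neumann algebras for closed Weiss covers, including its sharper form for
$2$-covers. The proof averages intertwiners with a conditional expectation. It uses neither
Connes fusion nor any sector other than the vacuum.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Henriques \cite{H}, according to which conformal
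nets of finite index satisfy the gluing axiom of a factorization algebra. That theorem is a
step in his proof that the solitons of such a net form a bicommutant category \cite{H2}.

Let $\cA$ be a conformal net, and let $I$ be an interval covered by finitely many subsets
$I_i$, each a finite union of closed intervals. By strong additivity, the algebras $\cA(I_i)$
generate $\cA(I)$. The theorem supplies the relations. If any two points of $I$ lie in a
common $I_i$, then it is enough to identify the algebras $\cA(I_i)$ along their overlaps:
\[
\colim\big(\{\cA(I_i\cap I_j)\}\rightrightarrows\{\cA(I_i)\}\big)\;\cong\;\cA(I).
\]

The only earlier proof that we know is the one in \cite{H}. It first brings the cover into a
standard form by fragmenting a diffeomorphism. It then rewrites an arbitrary module through a
chain of Connes fusions, using the von Neumann algebra of a circle \cite[Prop.\,1.25]{CN2} and
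an isomorphism from the theory of conformal blocks which recovers the vacuum sector from an
annulus and a disc \cite[Cor.\,2.9]{CN2}. The chain is written out a second time for
disconnected $I$.

We show instead that the map from the colimit to $\cA(I)$ is injective on larger and larger
subalgebras, adding one small interval at a time. If the new interval prolongs the region
already treated, the new subalgebra is a unitary conjugate of the old one. If it closes a gap,
we apply Lemma~\ref{lem:average}, an elementary statement about von Neumann algebras which
replaces all the fusion and conformal block theory. Finite index enters only through the
existence of a normal conditional expectation for the two-interval inclusion. Connected and
disconnected $I$ are treated at once.

Several ingredients have precedents. Cutting $I$ at the endpoints of the cover in order to get
commuting subalgebras is taken from \cite[Lem.\,5]{H}. The conjugation step is a
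one-diffeomorphism version of the trick in \cite[Lem.\,1.9]{CN1} and \cite[Lem.\,4]{H}.
Averaging an intertwiner is the idea behind Maschke's theorem. Kawahigashi, Longo and M\"uger
apply the two-interval expectation, followed by a slice map, to intertwiners in order to bound
the number of sectors \cite[proof of Lem.\,13]{KLM}, and they use a relative commutant formula
like \eqref{eq:relcomm} in \cite[proof of Prop.\,5]{KLM}. What we add is
Lemma~\ref{lem:average} and its use inside the colimit. No result of \cite{H} or \cite{CN2} is
assumed.

\section{Factorization algebras}

All homomorphisms and representations of von Neumann algebras are normal, unital and
$*$-preserving. Colimits are taken in the resulting category, where they always exist
\cite[Prop.\,5.7]{Kornell}. Intervals are compact, smooth, oriented, and not reduced to a
point. Finite disjoint unions of intervals are called \emph{multi-intervals}. When we intersect
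two multi-intervals, we discard any isolated points.

As in \cite{H}, a \emph{conformal net} means an irreducible coordinate-free conformal net
\cite[Def.\,1.1 and 1.7]{CN1}. It assigns a factor $\cA(J)$ to each interval $J$, functorially
for embeddings. The algebra of a multi-interval is the spatial tensor product of the algebras
of its components, and $\cA(\emptyset)=\mathbb C$. Given a circle $S$, the algebras of the
intervals $J\subset S$ act compatibly on the vacuum Hilbert space $H_0$. We write $J'$ for the
closure of $S\setminus J$. We shall use the following properties. The first three come from the
axioms, and the fourth is \cite[Prop.\,1.18]{CN1}.
\begin{itemize}
\item \emph{Locality and strong additivity.} Intervals with disjoint interiors have commuting
algebras. If $J_1\cup J_2$ is an interval, then $\cA(J_1\cup J_2)=\cA(J_1)\vee\cA(J_2)$.
\item \emph{Split property.} The algebras of the components of a multi-interval $X\subset S$
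generate their spatial tensor product $\cA(X)$ inside $B(H_0)$.
\item \emph{Inner covariance.} If a diffeomorphism $\varphi$ of an interval $K$ is the identity
near $\partial K$, then some unitary $u\in\cA(K)$ satisfies $u\cA(J)u^*=\cA(\varphi(J))$ for
all intervals $J\subset K$.
\item \emph{Haag duality.} We have $\cA(J)'=\cA(J')$. If an interval $K$ is cut at a point into
two intervals $J_1$ and $J_2$, then $\cA(K)\cap\cA(J_1)'=\cA(J_2)$.
\end{itemize}
The net has \emph{finite index} \cite[Def.\,3.1]{CN1} if, when $S$ is cut into four consecutive
intervals $J_1,\dots,J_4$, the subfactor $\cA(J_2\cup J_4)\subset\cA(J_1\cup J_3)'$ has finite
minimal index. Like any subfactor of finite index (see \cite[\S7]{Dual}), it then admits a
normal conditional expectation
\begin{equation}\label{eq:E}
\cA(J_1\cup J_3)'\longrightarrow\cA(J_2)\,\bar\otimes\,\cA(J_4).
\end{equation}

The gluing axiom for factorization algebras is the co-sheaf condition for Weiss covers
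\cite[Chapt.\,6]{CG}. Its versions for closed subsets use the following covers.

\begin{defn}[{\cite[\S2]{H}}]
Let $\{I_i\}_{i\in\cI}$ be a family of multi-intervals in a multi-interval~$I$. It is a
\emph{Weiss $c$-cover} if each finite subset of $I$ lies in the interior, relative to $I$, of
some $I_i$. It is a \emph{$2$-cover} if finitely many of the sets $I_i\times I_i$ cover
$I\times I$.
\end{defn}

For any such family, the inclusions $\cA(I_i)\to\cA(I)$ induce a homomorphism
\[
q:\;R:=\colim\big(\{\cA(I_i\cap I_j)\}\rightrightarrows\{\cA(I_i)\}\big)\longrightarrow\cA(I).
\]
Here are the three forms of the theorem, numbered as in \cite{H}. In all of them, $\cA$ is a
conformal net of finite index. Positivity of the energy is not assumed.

\begin{thm}\label{thm:weiss}
The map $q$ is an isomorphism for every Weiss $c$-cover of a multi-interval.
\end{thm}

\begin{thmprime}
The map $q$ is an isomorphism for every $2$-cover of a multi-interval $I$ that has a member
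containing $\partial I$.
\end{thmprime}

\begin{thm}\label{thm:interval}
The map $q$ is an isomorphism for every $2$-cover of an interval.
\end{thm}

\section{Proofs}

We prove two lemmas, then Theorem $1'$, and finally deduce the other two theorems. Besides the
bicommutant theorem, we need two textbook facts about von Neumann algebras
\cite[Chapt.\,IV, \S5]{Tak}:
\begin{itemize}
\item[(V1)] Every module is a direct summand of any sufficiently large multiple of a given
faithful module.
\item[(V2)] For inclusions $A_k\subset B_k$, the relative commutant of $A_1\,\bar\otimes\,A_2$
in $B_1\,\bar\otimes\,B_2$ is $(A_1'\cap B_1)\,\bar\otimes\,(A_2'\cap B_2)$.
\end{itemize}

The first lemma contains the main idea, and does not involve conformal nets.

\begin{lem}\label{lem:average}
Let $q:R\to B(H_0)$ be a representation of a von Neumann algebra. Let $N\subset M$ and $P$ be
von Neumann subalgebras of $R$, with $P$ commuting with $M$. Suppose that
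\begin{itemize}
\item[(a)] $q$ is injective on $M$ and on $N\vee P$;
\item[(b)] $q(N\vee P)\cap q(P)'=q(N)$;
\item[(c)] there is a normal conditional expectation $E:q(N)'\to q(M)'$.
\end{itemize}
Then $q$ is injective on $M\vee P$.
\end{lem}

\begin{proof}
Let $R$ act faithfully on a Hilbert space $H$. The hypotheses are preserved if we replace $H_0$
by a multiple $H_0\otimes\ell^2(\Lambda)$ and $E$ by $E\otimes\mathrm{id}$. By (a) and (V1), we
may therefore assume that there are operators
\[
v,w:H_0\to H,\qquad vv^*=ww^*=1,
\]
such that $v$ is $M$-linear and $w$ is $(N\vee P)$-linear. Both are $N$-linear, so
$v^*w\in q(N)'$, and we can define
\[
T(x):=v\,E(v^*wx):H_0\to H\qquad\text{for }x\in q(N)'.
\]
Each $T(x)$ is $M$-linear. For $p\in P$, the operators $q(p)$ and $v^*pv$ belong to $q(M)'$ and
can be moved inside $E$. This gives $T(x)q(p)=T(xq(p))$ and
\[
p\,T(x)=v\,(v^*pv)\,E(v^*wx)=v\,E(v^*pwx)=T(q(p)x).
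\]
So for $y\in q(N\vee P)'$, the operator $T(y)$ is also $P$-linear, hence $(M\vee P)$-linear.

Now let $a\in M\vee P$ satisfy $q(a)=0$. For $y$ and $p$ as above,
\[
a\,T(yq(p))=a\,T(y)\,q(p)=T(y)\,q(a)\,q(p)=0.
\]
The products $yq(p)$ span a unital $*$-algebra, whose commutant is $q(N)$ by (b). That algebra
is thus ultraweakly dense in $q(N)'$. As $E$ is normal, we get $a\,T(x)=0$ for all
$x\in q(N)'$. But $T(w^*v)=vE(v^*v)=vv^*v=v$. Hence $av=0$, and $a=avv^*=0$.
\end{proof}

The second lemma collects what we need to know about the cover.

\begin{lem}\label{lem:cells}
Given a cover as in Theorem $1'$, we can subdivide $I$ into finitely many intervals, called
\emph{cells}, so that each of the following lies in a member of the cover: the union of any two
cells, the union of any three consecutive cells, and the union of all the cells that meet
$\partial I$.
\end{lem}

\begin{proof}
Choose a finite subfamily which is a $2$-cover and has a member $I_0\supset\partial I$. Cut $I$
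into closed pieces at the endpoints of its members. A member of the subfamily that meets the
interior of a piece contains that piece. So any two pieces lie in a common member, and all the
pieces that meet $\partial I$ lie in $I_0$. Now cut each piece into two cells. Three
consecutive cells then lie in the union of two pieces.
\end{proof}

\begin{proof}[Proof of Theorem $1'$]
Embed $I$ in a circle, so that $q$ becomes a representation of $R$ on the vacuum Hilbert space
$H_0$. The colimit $R$ is generated by the images of the canonical maps
$\iota_i:\cA(I_i)\to R$. If an interval $J$ lies in some $I_i$, then $R(J):=\iota_i(\cA(J))$
does not depend on the choice of $i$. Fix cells as in Lemma~\ref{lem:cells}. For a union of
cells $X$, let $R(X)\subset R$ be generated by the algebras $R(J)$ of its cells.

By strong additivity, $q(R(X))=\cA(X)$, and $R(X)=\iota_i(\cA(X))$ whenever $X\subset I_i$. It
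also gives $R(I)=R$, because every $\cA(I_i)$, $i\in\cI$, is generated by the algebras of the
subintervals of $I_i$ that lie in a single cell. Two distinct cells lie in a common member of
the cover, so their algebras commute in $R$ by locality.

Call a union of cells $X$ \emph{good} if $q$ is injective on $R(X)$. We have to show that $I$
is good. Any $X$ contained in some $I_i$ is good, since $q\circ\iota_i$ is injective. In
particular, the cells that meet $\partial I$ form a good set. Let $X$ be a maximal good set
containing them, and suppose that $X\neq I$.

In some component of $I$, there is a first cell $J_2$ not contained in $X$. It does not meet
$\partial I$, so it has a predecessor $J_1\subset X$ and a successor $J_3$. Let
$K:=J_1\cup J_2\cup J_3$, let $Y$ be the union of the cells of $X$ other than $J_1$ and $J_3$,
and set
\[
M:=R(K),\qquad P:=R(Y).
\]
These two algebras commute. As $K$ lies in a member of the cover, $q$ maps $M$ isomorphically
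onto $\cA(K)$. We show that $X\cup J_2$ is good, contradicting maximality.

\smallskip
\emph{Case 1: $J_3\not\subset X$.} Choose a diffeomorphism of $K$ that is the identity near
$\partial K$ and maps $J_1$ onto $J_1\cup J_2$. Inner covariance provides a unitary
$u\in M\cong\cA(K)$ with $uR(J_1)u^*=R(J_1\cup J_2)$. Since $u$ commutes with $P$ and
$R(X)=R(J_1)\vee P$,
\[
R(X\cup J_2)=u\,R(X)\,u^*.
\]
The map $q$ is injective on $R(X)$, and therefore on this conjugate of it.

\smallskip
\emph{Case 2: $J_3\subset X$.} Let $N:=R(J_1\cup J_3)$. Then $N\vee P=R(X)$ and
$M\vee P=R(X\cup J_2)$, so it suffices to check the hypotheses of Lemma~\ref{lem:average}.
Hypothesis (a) holds because $K$ and $X$ are good. Hypothesis (b) reads
\begin{equation}\label{eq:relcomm}
\cA(X)\cap\cA(Y)'=\cA(J_1\cup J_3).
\end{equation}
By the split property and (V2), the left hand side can be computed one component of $X$ at a
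time. By Haag duality, the component that ends with $J_1$ contributes $\cA(J_1)$, and the one
that begins with $J_3$ contributes $\cA(J_3)$. Any other component lies in $Y$ and contributes
the center of a factor, namely $\mathbb C$. This proves \eqref{eq:relcomm}. For (c), take
$J_4:=K'$ in \eqref{eq:E} and let $\omega$ be a normal state on $\cA(J_2)$. The composite
\[
q(N)'=\cA(J_1\cup J_3)'\longrightarrow\cA(J_2)\,\bar\otimes\,\cA(K')
\xrightarrow{\;\omega\otimes\mathrm{id}\;}\cA(K')=q(M)'
\]
is a normal conditional expectation, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weiss} and \ref{thm:interval}]
A Weiss $c$-cover is a $2$-cover by compactness of $I\times I$, and one of its members contains
the finite set $\partial I$. If $I$ is an interval, then $\partial I$ has two points, so every
$2$-cover has a member containing it. Theorem $1'$ applies in both cases.
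\end{proof}

\section{An application}

We end with the consequence that Henriques uses in \cite[\S4]{H} to construct an absorbing
soliton. Identify the circle cut open at its base point with $[0,1]$. A \emph{soliton} is then
a family of compatible actions, on one Hilbert space, of the algebras $\cA(J)$ for all
intervals $J\subsetneq[0,1]$.

\begin{cor}
Let $\cA$ have finite index, and let $0<\varepsilon<\frac12$. A soliton extends to an action of
$\cA([0,1])$ if and only if its actions of $\cA([0,\varepsilon])$ and $\cA([1-\varepsilon,1])$
extend to their spatial tensor product.
\end{cor}

\begin{proof}
The condition is necessary by the split property. If it holds, we have compatible actions of
the algebras of $[0,1-\varepsilon]$, of $[\varepsilon,1]$, and of
$[0,\varepsilon]\cup[1-\varepsilon,1]$. These three sets form a $2$-cover, so
Theorem~\ref{thm:interval} yields an action of $\cA([0,1])$. By strong additivity, it restricts
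to the given action of each $\cA(J)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Dual}
A.~Bartels, C.~L.~Douglas and A.~Henriques, \emph{Dualizability and index of subfactors},
Quantum Topol. \textbf{5} (2014), 289--345; arXiv:1110.5671.

\bibitem{CN1}
A.~Bartels, C.~L.~Douglas and A.~Henriques, \emph{Conformal nets I: coordinate-free nets},
Int. Math. Res. Not. (2015), no.~13, 4975--5052. Numbering as in arXiv:1302.2604.

\bibitem{CN2}
A.~Bartels, C.~L.~Douglas and A.~Henriques, \emph{Conformal nets II: conformal blocks},
Comm. Math. Phys. \textbf{354} (2017), 393--458; arXiv:1409.8672.

\bibitem{CG}
K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory, Vol.~1},
Cambridge University Press, 2017.

\bibitem{H}
A.~Henriques, \emph{Conformal nets are factorization algebras}, String-Math 2016,
Proc. Sympos. Pure Math. \textbf{98}, Amer. Math. Soc., 2018. Numbering as in arXiv:1611.05529.

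\bibitem{H2}
A.~Henriques, \emph{Bicommutant categories from conformal nets}, arXiv:1701.02052.

\bibitem{KLM}
Y.~Kawahigashi, R.~Longo and M.~M\"uger, \emph{Multi-interval subfactors and modularity of
representations in conformal field theory}, Comm. Math. Phys. \textbf{219} (2001), 631--669;
arXiv:math/9903104.

\bibitem{Kornell}
A.~Kornell, \emph{Quantum collections}, Internat. J. Math. \textbf{28} (2017).

\bibitem{Tak}
M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
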